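\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Speed and Spacing of Large Amplitude Vegetation Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Klausmeier model of banded vegetation, whose transport parameters are often estimated by matching small amplitude theory to large amplitude patterns. Its goals are (1) to determine which migration speeds $c$ and wavenumbers $k$ the model can produce at any amplitude, and (2) to convert the answer into constraints on the parameters. Let $M$, $L$, $D$ and $V$ be the rates of mortality, evaporation, dispersal and water advection. We prove that, when $c^2/(MD)$ is below an absolute constant, a wave of speed $c>0$ and period $2\pi/k$ exists at some precipitation level if and only if
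\[
\Big(\frac{ck}{M}\Big)^2+\Big(\frac{Dk^2}{M}\Big)^2+\frac{2Lc}{M(V+c)}<1 .
\]
We also give explicit bounds that hold more widely. One of them shows that every periodic wave migrates uphill when $M\le L/2$, whatever the values of the other parameters.
\end{abstract}

\section{Introduction}
\label{sec:intro}

On gentle dryland slopes, vegetation often gathers into bands that follow the contours and are separated by bare ground. Two features of these patterns can be read from aerial and satellite images. One is their spacing, typically tens to hundreds of meters. The other is their uphill migration, typically some decimeters per year (Deblauwe et al., 2012). The transport rates in conceptual models of the bands are much harder to measure, so it is natural to infer them from the spacing and the speed.

Gandhi et al.\ (2019) carry out this inference for the model of Klausmeier (1999),
\begin{align}
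\partial_T W&=\underbrace{P}_{\text{rain}}-\underbrace{LW}_{\text{evaporation}}-\underbrace{RWB^2}_{\text{uptake}}+\underbrace{V\partial_XW}_{\text{runoff}},\label{eq:W}\\
\partial_T B&=\underbrace{JRWB^2}_{\text{growth}}-\underbrace{MB}_{\text{loss}}+\underbrace{D\,\partial_X^2B}_{\text{dispersal}}.\label{eq:B}
\end{align}
Here $W$ is water, $B$ is biomass, $X$ increases uphill, and all parameters are positive. They constrain $D$ and $V$ using the wavelength and speed at the Turing--Hopf bifurcation, where the pattern has infinitesimal amplitude. They also point out the weakness of this procedure: real bands have large amplitude, and many wavelengths coexist at the same parameter values.

This paper removes the small amplitude assumption. We show that, for slowly migrating bands, the relation between speed and wavelength given by linear theory is the exact boundary of what the nonlinear model can produce. No wave of any amplitude lies on or beyond that boundary, and every point inside it is realized. The scope is limited to periodic traveling waves of \eqref{eq:W}--\eqref{eq:B} on a uniform slope. We do not treat water diffusion or stability, although the necessary conditions apply to stable waves in particular.

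Section~\ref{sec:background} reviews earlier analysis of the model and ends with a statement of the results. Section~\ref{sec:bounds} proves the necessary conditions, using a positive measure attached to the water--biomass cycle. Section~\ref{sec:existence} constructs the waves by global continuation. Section~\ref{sec:parameters} returns to the estimation of $D$ and $V$, and Section~\ref{sec:outlook} describes what remains open.

\section{Traveling Waves of the Klausmeier Model}
\label{sec:background}

Earlier studies of these waves rely mainly on linearization, numerical continuation, or a separation of scales. We recall the closest of them before stating our results.

\subsection{Early Investigations}

Klausmeier (1999) found uphill migration in simulations. Sherratt (2005) analyzed the linear instability, and Sherratt and Lord (2007) computed the region of the precipitation--speed plane in which periodic waves exist. Sherratt (2010, 2011, 2013) then described that region asymptotically for large $V$. In particular, the 2011 paper examines the fastest waves, and the limiting speed $VM/(2L-M)$ that appears below should be credited to that analysis. The equality case of our criterion is the Hopf locus of these studies, rewritten in terms of speed and wavenumber. Van der Stelt et al.\ (2013) added water diffusion, developed the weakly nonlinear theory, and computed Busse balloons.

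\subsection{Recent Work}

Rigorous results at large amplitude have come mostly from geometric singular perturbation theory. Carter and Doelman (2018) construct traveling stripes of \eqref{eq:W}--\eqref{eq:B} in the limit of fast advection. Related constructions cover extended models (Sewalt and Doelman, 2017; Bastiaansen et al., 2019; Carter et al., 2023; Grif\`o et al., 2024). They produce particular families of solutions, and do not restrict the other waves that the model might support. Samuelson et al.\ (2019) obtain global results on fronts in a variant with a conservation law, for which the traveling wave equations are planar.

On the side of data, Bastiaansen et al.\ (2018) compare observed bands with a computed Busse balloon, and Beer et al.\ (2026) study parameter estimation in the nonspatial model. Roberts et al.\ (2026) investigate bands on undulating terrain. We know of no earlier sharp restriction on speed and wavelength that has been proved for waves of every amplitude.

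\subsection{Summary of Results}
\label{sec:results}

By a \emph{wave} we mean a nonnegative classical solution of \eqref{eq:W}--\eqref{eq:B}, with $B$ nonconstant, that is a $2\pi$-periodic function of $z=k(cT-X)$, where $k>0$. The spatial period $2\pi/k$ need not be the least one. With $b=B\sqrt{R/L}$ and $u=WJ\sqrt{RL}/M$, a wave satisfies
\begin{align}
su'&=A-u-ub^2,\label{eq:u}\\
b+\omega b'-\delta b''&=ub^2,\label{eq:b}
\end{align}
where
\[
A=\frac{PJ}{M}\sqrt{\frac RL},\qquad s=\frac{k(V+c)}{L},\qquad \omega=\frac{ck}{M},\qquad \delta=\frac{Dk^2}{M}.
\]
Two combinations of these do not depend on $k$:
\[
r=\frac{2\omega}{s}=\frac{2Lc}{M(V+c)},\qquad \eps=\frac{\omega^2}{\delta}=\frac{c^2}{MD}.
\]
The number $\sqrt\eps$ compares the distance a band migrates during a plant lifetime with the dispersal distance over the same time. Our criterion is
\begin{equation}\label{eq:crit}
\omega^2+\delta^2+r<1 .
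\end{equation}

\begin{theorem}\label{thm:exact}
There is an absolute constant $\eps_0>0$ with the following property. Fix $c>0$, $k>0$ and all model parameters other than $P$. If $\eps<\eps_0$, then a wave exists for some $P>0$ if and only if \eqref{eq:crit} holds. For larger $\eps$, condition \eqref{eq:crit} remains sufficient provided $\eps\ne r$.
\end{theorem}

The constant $\eps_0$ does not depend on the amplitude, the wavelength, the precipitation or the advection speed. We have not computed its value. The next theorem gives bounds in which every constant is explicit.

\begin{theorem}\label{thm:explicit}
Every wave has the following properties.
\begin{enumerate}
\item[(a)] $c(V+c)>0$ and $r<4$. In particular, if $M\le L/2$ then $c>0$.
\item[(b)] $\delta<1+\eps/4$ and $r<1+3\eps/4$.
\item[(c)] If $\eps\le1/2$, then $r<1$.
\item[(d)] If $\eps\le1/4$, then $\delta^2+r<1+8\omega^2$.
\end{enumerate}
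\end{theorem}

Klausmeier's parameter sets for trees and grasses both satisfy $M\le L/2$. For $c>0$ and $M<2L$, part (c) reads $c<VM/(2L-M)$, and Theorem~\ref{thm:exact} shows that this speed limit cannot be lowered.

\section{Nonlinear Constraints: The Water--Biomass Cycle}
\label{sec:bounds}

Over one period, a wave traces a loop in the $(b,u)$-plane. Section~\ref{sec:measure} shows that the water equation makes the area of this loop into a positive measure, and Section~\ref{sec:moments} evaluates its moments from the biomass equation. Comparing the two descriptions gives parts (b)--(d) of Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}, and the necessity of \eqref{eq:crit} in Section~\ref{sec:sharp}. Section~\ref{sec:uphill} completes part (a). Throughout, $\av{\cdot}$ is the average over a period.

\subsection{A Positive Measure}
\label{sec:measure}

A zero of $b\ge0$ would be a double zero, and \eqref{eq:b} would then force $b\equiv0$. Hence $b>0$. Evaluating \eqref{eq:u} at the extrema of $u$ gives
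\begin{equation}\label{eq:urange}
\frac{A}{1+b_{\max}^2}\le u\le\frac{A}{1+b_{\min}^2}.
\end{equation}
Multiplying \eqref{eq:b} by $b'$ gives
\begin{equation}\label{eq:energy}
\omega\av{b'^2}=\av{ub^2b'} .
\end{equation}
If $s=0$, then $u$ is a function of $b$ and the right side of \eqref{eq:energy} vanishes. Then $c=0=V+c$, which is impossible. The reflection $z\to-z$ changes the signs of $s$ and $\omega$ and preserves $r$, $\delta$ and $\eps$. We therefore assume $s>0$ from now on.

\begin{lemma}\label{lem:measure}
There is a nonzero positive measure $\nu$ on $[b_{\min},b_{\max}]$ such that, for every continuous $G$,
\[
\nu[G]:=\int G(t)\,d\nu(t)=\av{uG(b)b'} .
\]
It satisfies
\begin{equation}\label{eq:water}
s\av{G(b)b'u'}=-\nu[(1+t^2)G],\qquad s\av{u'^2/u}=2\nu[t].
\end{equation}
\end{lemma}

\begin{proof}
Put $b_0=(A/u-1)^{1/2}$. This lies in $[b_{\min},b_{\max}]$ by \eqref{eq:urange}, and $su'=u(b_0^2-b^2)$. Let $\hat G$ be an antiderivative of $G$. Since $b_0$ is a function of $u$, we have $\langle u'\hat G(b_0)\rangle=0$. Therefore
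\[
\av{uG(b)b'}=-\langle u'\hat G(b)\rangle=\frac1s\av{u\,(b_0^2-b^2)\int_b^{b_0}G(t)\,dt}.
\]
The last expression is nonnegative when $G\ge0$. It is positive for $G=1$, because $b\equiv b_0$ would make $u$, and then $b$, constant. The identities \eqref{eq:water} follow on multiplying \eqref{eq:u} by $G(b)b'$ and by $u'/u$.
\end{proof}

By \eqref{eq:energy}, $\omega\av{b'^2}=\nu[t^2]>0$. Thus $\omega$ has the sign of $s$, which proves $c(V+c)>0$.

For a constant $\kappa>0$, expanding the square and using \eqref{eq:water} gives
\begin{equation}\label{eq:square}
0<\av{u\Big(\kappa\frac{u'}{u}+G(b)b'\Big)^2}=\av{uG(b)^2b'^2}+\frac2s\,\nu\big[\kappa^2t-\kappa(1+t^2)G\big].
\end{equation}
The inequality is strict because otherwise $u$ would be a function of $b$, and $\nu$ would vanish. For real $a$, define
\begin{equation}\label{eq:defs}
\nu_a=\nu[t^a],\qquad E_a=\av{ub^{a-1}b'^2},\qquad Y_a=-\av{b^ab'u'}=\frac{\nu_a+\nu_{a+2}}{s}>0 .
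\end{equation}

\begin{lemma}\label{lem:key}
Let $2\le a\le3$ and $\eta\ge0$. Put $\kappa=\nu_a/\nu_{(a-1)/2}$ and $\Xi=\kappa u'/u+(1-\eta)b^{(a-1)/2}b'$. Then
\begin{equation}\label{eq:key}
0<\av{u\,\Xi^2}\le(1-\eta)^2E_a+2\eta Y_a-\frac2s\nu_a .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:square} and \eqref{eq:defs}, the right side of \eqref{eq:key} minus $\av{u\,\Xi^2}$ equals $(2/s)\nu[p]$, where
\begin{align*}
p(t)&=\eta t^{a+2}-(1-\eta)t^a-\kappa^2t+\kappa(1-\eta)\big(t^{(a-1)/2}+t^{(a+3)/2}\big)\\
&=t^a\,\big(1-\kappa t^{-(a+1)/2}\big)\,\big(\eta t^2+\kappa t^{(3-a)/2}-1+\eta\big).
\end{align*}
The last two factors are both nondecreasing in $t$. By the choice of $\kappa$, the first of them has mean zero with respect to the positive measure $t^a\,d\nu$. Chebyshev's integral inequality now gives $\nu[p]\ge0$.
\end{proof}

\subsection{Moments from the Biomass Equation}
\label{sec:moments}

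Put $\phi=b'/b$ and $h=ub$. Equation \eqref{eq:b} becomes
\begin{equation}\label{eq:h}
h=1+\omega\phi-\delta\phi'-\delta\phi^2 .
\end{equation}
For a smooth function $G(b)$, write $\dot G=b\,dG/db$. Then $\av{G\phi}=0$, $\nu[G]=\av{Gh\phi}$, and $\av{G\phi^j\phi'}=-\langle\dot G\phi^{j+2}\rangle/(j+1)$. It follows that
\begin{equation}\label{eq:plant}
\av{Gh\phi^j}=\av{G\phi^j}+\omega\av{G\phi^{j+1}}+\delta\av{\Big(\frac{\dot G}{j+1}-G\Big)\phi^{j+2}},\qquad j=0,1,2 .
\end{equation}
Define
\[
N_a=\av{b^a\phi^2},\qquad C_a=\av{b^a\phi^3},\qquad Q_a=\av{b^a\phi^4}.
\]
The function $g=b^{a/2}\phi$ has mean zero, so Wirtinger's inequality gives
\[
\Gamma_a:=\av{g'^2-g^2}=\av{b^a\phi'^2}-\frac{a^2}{12}Q_a-N_a\ge0 .
\]
In this notation,
\begin{align}
\nu_a&=\omega N_a+\delta\big(\tfrac a2-1\big)C_a,\label{eq:nua}\\
E_a&=N_a+\omega C_a-\delta\big(1-\tfrac a3\big)Q_a,\label{eq:Ea}\\
Y_a&=(1-\delta)N_a+\omega\big(1+\tfrac a2\big)C_a-\delta\big(1+\tfrac a3-\tfrac{a^2}4\big)Q_a-\delta\Gamma_a.\label{eq:Ya}
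\end{align}
The first two are \eqref{eq:plant} with $G=b^a$ and $j=1,2$. For the third, integration by parts gives $Y_a=\av{b^ah\phi'}+(a+1)E_a$, and \eqref{eq:h} gives
\[
\av{b^ah\phi'}=-aN_a-\tfrac a2\omega C_a-\delta\av{b^a\phi'^2}+\tfrac a3\delta Q_a .
\]

\subsection{Explicit Bounds}
\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(b)]
Since $\omega\phi-\delta\phi^2\le\eps/4$, equation \eqref{eq:Ya} gives
\begin{equation}\label{eq:Y0}
0<Y_0\le(1-\delta+\eps/4)N_0 .
\end{equation}
Next use Lemma~\ref{lem:key} with $a=2$ and $\eta=0$. Since $2\nu_2/s=rN_2$ and $\omega\phi-\delta\phi^2/3\le3\eps/4$,
\begin{equation}\label{eq:E2}
rN_2<E_2\le(1+3\eps/4)N_2 .
\end{equation}
These are the two stated bounds.
\end{proof}

The cubic moment $C_a$ has no definite sign, and it causes the loss in these bounds. To remove it we let the exponent depend on the parameters, and take
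\begin{equation}\label{eq:choice}
a=2+2\eps,\qquad\text{so that}\qquad \nu_a=\omega(N_a+\omega C_a)>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(c)]
If $\eps\le1/2$, then $a\le3$, and \eqref{eq:Ea} and \eqref{eq:choice} give $\nu_a\ge\omega E_a$. Lemma~\ref{lem:key} with $\eta=0$ then gives $0<(1-r)E_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(d)]
Let $\eps\le1/4$. Then $2<a\le5/2$, and $\delta<17/16$ by part (b). Suppose that $r\ge1-\delta^2+\mu\omega^2$ for some real $\mu$. By \eqref{eq:choice},
\[
2\nu_a/s\ge(1-\delta^2+\mu\omega^2)(N_a+\omega C_a).
\]
Insert this, together with \eqref{eq:Ea} and \eqref{eq:Ya}, into Lemma~\ref{lem:key} with $\eta=\delta$. The result is
\begin{equation}\label{eq:master}
0<\av{u\,\Xi^2}\le-\mu\omega^2N_a+\omega\delta(2\delta+a-\mu\eps)C_a-\delta qQ_a-2\delta^2\Gamma_a,
\end{equation}
where
\[
q=(1-\delta)^2\big(1-\tfrac a3\big)+2\delta\big(1+\tfrac a3-\tfrac{a^2}4\big)\ge\tfrac16(1-\delta)^2+\tfrac{13}{24}\delta\ge\tfrac{13}{96}(1+\delta)^2 .
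\]
Take $\mu=8$. The polynomial $-8\omega^2+\omega\delta(2\delta+2-6\eps)\phi-\delta q\phi^2$ is negative for all $\phi$, because
\[
\delta(2\delta+2-6\eps)^2\le\tfrac{17}4(1+\delta)^2<32q .
\]
This contradicts \eqref{eq:master}.
\end{proof}

\subsection{The Exact Boundary}
\label{sec:sharp}

So far we have used only the sign of $\av{u\,\Xi^2}$. A lower bound for it supplies the term $\omega^2$ in \eqref{eq:crit}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:exact}]
Suppose that a wave with $\eps\le1/4$ violates \eqref{eq:crit}. Then \eqref{eq:master} holds with $\mu=-1$. We keep $a=2+2\eps$ and drop the subscript from $N,C,Q,\Gamma$. Recall that $q>1/8$, $\delta<17/16$ and $\omega^2=\eps\delta$. Every constant implied by $O(\cdot)$ below is absolute.

\smallskip\noindent\emph{Step 1: a violating wave has small amplitude.}
Divide \eqref{eq:master} by $\delta$ and use $|C|\le\sqrt{NQ}$. This gives $Q/8<\eps N+O(\sqrt\eps)\sqrt{NQ}$, so $Q=O(\eps)N$. Since $N^2\le Q\av{b^a}$, we get $N=O(\eps)\av{b^a}$. For $v=b^{a/2}$ this says $\av{v'^2}=O(\eps)\av{v^2}$. Hence
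\[
\max v-\min v\le\pi\av{v'^2}^{1/2}=O(\sqrt\eps)\max v .
\]
For small $\eps$ we may therefore write
\[
v=\bar v\big(1+\tfrac a2x\big),\qquad \bar v=\av v,\qquad \av x=0,\qquad \max|x|=O(\sqrt\eps).
\]
Then $\phi=x'/(1+\frac a2x)$ and $b^{a/2}\phi=\bar vx'$.

\smallskip\noindent\emph{Step 2: cubic terms are negligible.}
Let $x_1$ be the first Fourier harmonic of $x$, and put
\[
\sigma^2=\av{(x'-x_1')^2},\qquad m=\av{x'^4},\qquad S=(\omega^2+\delta^2)\sigma^2+\delta m>0 .
\]
Parseval's identity gives
\begin{equation}\label{eq:gaps}
\av{x'^2-x^2}\ge\tfrac34\sigma^2,\qquad \Gamma=\bar v^2\av{x''^2-x'^2}\ge3\bar v^2\sigma^2 .
\end{equation}
Each of $x,x',x_1,x_1'$ has $L^4$ norm $O(m^{1/4})$. Both $x-x_1$ and $x'-x_1'$ have $L^2$ norm $O(\sigma)$. Every cubic monomial in $x_1$ and $x_1'$ has mean zero. H\"older's inequality therefore gives $\av{x^jx'^{\,3-j}}=O(\sigma\sqrt m)$ for $0\le j\le3$, and every quartic monomial in $|x|$ and $|x'|$ has mean $O(m)$.

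Let $F$ stand for any one of finitely many fixed smooth functions of $(x,a)$ on $|x|\le1/2$, $2\le a\le5/2$. Writing $F=F|_{x=0}+O(|x|)$, we obtain
\begin{equation}\label{eq:cubic}
(\omega^2+\omega\delta)\av{F\,x^jx'^{\,3-j}}=O(\sqrt\eps\,S),\qquad 0\le j\le3 .
\end{equation}
Here we used $(\omega^2+\omega\delta)\sigma\sqrt m=\sqrt\eps\,(\omega+\delta)\sigma\sqrt{\delta m}$ and $(\omega^2+\omega\delta)m=(\eps+\omega)\delta m$.

Now $N=\bar v^2\av{x'^2}$ and $C=\bar v^2\av{Fx'^3}$, and $Q\ge\bar v^2m/2$ for small $\eps$. So \eqref{eq:master} becomes
\begin{equation}\label{eq:upper}
\bar v^{-2}\av{u\,\Xi^2}\le\omega^2\av{x'^2}-6\delta^2\sigma^2-\tfrac1{16}\delta m+O(\sqrt\eps\,S).
\end{equation}

\smallskip\noindent\emph{Step 3: a matching lower bound.}
For a smooth function $\chi(b)$, the inequality $\av{u(\Xi+\chi)^2}\ge0$ and one integration by parts give
\begin{equation}\label{eq:test}
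\av{u\,\Xi^2}\ge2\kappa\,\nu[d\chi/dt]-2(1-\delta)\,\nu[t^{(a-1)/2}\chi]-\av{h\chi^2/b}.
\end{equation}
With $\bar b=\bar v^{2/a}$, choose
\[
\chi(b)=\frac{2\omega}{a+1}\big(b^{(a+1)/2}-\bar b^{(a+1)/2}\big)=\omega\,\bar b^{(a+1)/2}(x+Fx^2).
\]
We evaluate the three terms of \eqref{eq:test} in turn. By the definition of $\kappa$ and \eqref{eq:choice},
\[
\kappa\,\nu[d\chi/dt]=\omega\nu_a=\bar v^2\big(\omega^2\av{x'^2}+\omega^3\av{Fx'^3}\big).
\]
Since $b^{(a-1)/2}\chi=\omega\bar v^2Fx$, formula \eqref{eq:plant} with $j=1$ gives
\[
\nu[t^{(a-1)/2}\chi]=\bar v^2\big(\omega^2\av{Fxx'^2}+\omega\delta\av{Fx'^3}\big).
\]
Since $\chi^2/b=\omega^2\bar v^2(x^2+Fx^3)$, formula \eqref{eq:plant} with $j=0$ gives
\[
\av{h\chi^2/b}=\bar v^2\omega^2\big(\av{x^2}+\av{Fx^3}+\delta\av{Fxx'^2}\big).
\]
Every term containing $F$ is covered by \eqref{eq:cubic}. Using \eqref{eq:gaps}, we conclude that
\begin{equation}\label{eq:lower}
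\bar v^{-2}\av{u\,\Xi^2}\ge\omega^2\av{2x'^2-x^2}+O(\sqrt\eps\,S)\ge\omega^2\av{x'^2}+\tfrac34\omega^2\sigma^2+O(\sqrt\eps\,S).
\end{equation}

Comparing \eqref{eq:upper} with \eqref{eq:lower} gives $S/16\le O(\sqrt\eps)\,S$. Since $S>0$, this is impossible when $\eps$ is below an absolute constant $\eps_0$.
\end{proof}

\subsection{Uphill Migration}
\label{sec:uphill}

We have shown that no wave has $-V\le c\le0$. To exclude waves that outrun the water downhill, we need a bound on $r$ that does not deteriorate as $D\to0$.

Let $\alpha=\frac12(\omega+\sqrt{\omega^2+4\delta})$, which exceeds both $\omega$ and $\sqrt\delta$. By \eqref{eq:b}, the function $f=b+\alpha b'$ satisfies $f-(\delta/\alpha)f'=ub^2$. It is therefore positive at its minimum, so
\begin{equation}\label{eq:decay}
\phi>-1/\alpha .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a)]
Suppose $r\ge4$, that is, $s\le\omega/2$. Since $E_2=\av{hb'^2}$, inequality \eqref{eq:E2} gives $\max h>4$ and $\eps>4$.

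Apply \eqref{eq:square} with $\kappa^2=\sqrt3$ and $G=(\kappa^2t+t^2)/(\kappa(1+t^2))$. It gives $rN_2<\av{uG^2b'^2}$. From $(t-\sqrt3)^2\ge0$ we get $\kappa G\le3/2$, so $G^2\le3\sqrt3/4<4/3$. Hence $A>\max u>3$.

Next, $y=A/u-b^2$ satisfies $sy'=-(y+b^2)(y-1)-2sb^2\phi$. At a maximum of $y$, \eqref{eq:decay} gives $(y+b^2)(y-1)<b^2$, so $y<2$. Thus $h>Ab/(2+b^2)$ everywhere. Because $A>3$, the roots of $t^2-At+2$ satisfy $0<t_1<1$ and $t_2>2$. We have $h>1$ wherever $t_1\le b\le t_2$.

At the minimum of $b$, \eqref{eq:h} gives $h\le1$, so $b_{\min}\notin[t_1,t_2]$. If $b_{\min}>t_2$, then \eqref{eq:urange} gives $u<(t_1+t_2)/(1+t_2^2)<1$, contrary to $\max u>3$. Hence $b_{\min}<t_1$. Also $\max h>4$ gives $b_{\max}>4/A>4t_1/3$.

There is consequently an interval $[z_0,z_1]$ with $b(z_0)=4t_1/3$ and $b(z_1)=t_1$, on which $b$ stays between these two values. In particular $b'(z_0)\le0$. On this interval $\delta b''=\omega b'+b(1-h)<\omega b'$, and integration gives $\delta b'(z_1)<-\omega t_1/3$. But \eqref{eq:decay} gives $b'(z_1)>-t_1/\omega$. Together these imply $\eps<3$, a contradiction. Therefore $r<4$.

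Finally, $c<-V$ would give $r>2L/M$, which is at least $4$ when $M\le L/2$.
\end{proof}

\section{Filling the Admissible Region}
\label{sec:existence}

We now fix positive $s$, $\omega$ and $\delta$ satisfying \eqref{eq:crit}, and look for a value of $A$ that supports a wave. Section~\ref{sec:hopf} locates the only Hopf point, Section~\ref{sec:apriori} bounds the periodic solutions, and Section~\ref{sec:global} follows the bifurcating branch until its period reaches $2\pi$. Section~\ref{sec:least} addresses the number of bands per period.

We regard \eqref{eq:u}--\eqref{eq:b} as a system for $\xi=(u,b,b')$ on the open set $u,b>0$, with parameter $A>0$. Let $\mathcal N$ be the set of triples $(A,\tau,\xi(0))$ for which the solution is nonconstant and has $\tau>0$ as a period. Rescaling $z$ turns such a solution into a wave with parameters $(\ell s,\ell\omega,\ell^2\delta)$, where $\ell=2\pi/\tau$. This leaves $r$ and $\eps$ unchanged.

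\subsection{The Hopf Point}
\label{sec:hopf}

Equilibria satisfy $ub=1$ and $A=b+1/b$. With $\beta=b^2$, the eigenvalues $\Lambda$ of the Jacobian $\mathcal J$ solve
\begin{equation}\label{eq:char}
(s\Lambda+1+\beta)(\delta\Lambda^2-\omega\Lambda+1)-2\beta=0 .
\end{equation}
Separating real and imaginary parts shows that $\Lambda=i\ell$, with $\ell>0$, is a root exactly when
\begin{equation}\label{eq:hopf}
\omega^2\ell^2+\delta^2\ell^4+r=1,\qquad r(1+\beta)=2(1-\delta\ell^2).
\end{equation}
These equations have a unique solution $(\ell_0,\beta_0)$, and $r\beta_0=(1-\delta\ell_0^2)^2+\omega^2\ell_0^2>0$. Let $A_0$ and $\xi_0$ be the corresponding parameter and equilibrium. Condition \eqref{eq:crit} says that $\tau_0=2\pi/\ell_0<2\pi$.

The third eigenvalue vanishes only if $\beta_0=1$, which by \eqref{eq:hopf} is equivalent to $\eps=r$. Otherwise $\beta$ is a regular function of $A$ near $A_0$. Write \eqref{eq:char} as $\sum p_j\Lambda^j=0$. At $\beta_0$,
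\[
\frac{d}{d\beta}(p_1p_2-p_0p_3)=2s\delta^2\ell_0^2+s\omega^2>0,
\]
so the complex pair crosses the imaginary axis transversally. For $\eps\ne r$, the Hopf bifurcation theorem then shows that the periodic orbits near $(A_0,\xi_0)$ form a single one-parameter family.

\subsection{A Priori Bounds}
\label{sec:apriori}

\begin{lemma}\label{lem:compact}
For each $\tau_1$, the part of $\mathcal N$ with $\tau\le\tau_1$ has compact closure in the region $A,\tau,u,b>0$. Any point of this closure outside $\mathcal N$ has the form $(A_0,n\tau_0,\xi_0)$ with $n$ a positive integer.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:explicit}(b) bounds $\tau$ from below. We claim that
\begin{equation}\label{eq:apriori}
b_{\max}\le e^{\tau/\sqrt\delta}\,b_{\min},\qquad b_{\min}^2\le\frac{4+\eps}{2r},\qquad b_{\max}^2\ge\frac{r}{4+3\eps}.
\end{equation}
The first bound follows by integrating \eqref{eq:decay}. The second follows from \eqref{eq:Y0}, because $Y_0>\nu_2/s=rN_2/2\ge r\,b_{\min}^2N_0/2$. For the third, use \eqref{eq:square} with $G=\sqrt t$ and $\kappa=1/(2\sqrt{b_{\max}})$. On the support of $\nu$ we have $\kappa\sqrt t-\kappa^2t\ge t^2/(4b_{\max}^2)$. Hence $E_2\ge rN_2/(4b_{\max}^2)$, and \eqref{eq:E2} applies.

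Thus $b$ is bounded above and away from zero. Averaging \eqref{eq:u} and \eqref{eq:b} gives $A=\av u+\av b>b_{\min}$. At the minimum of $b$ we have $h\le1$, so \eqref{eq:urange} gives $A\le(1+b_{\max}^2)/b_{\min}$. Then \eqref{eq:urange} bounds $u$ above and away from zero. Since $0<b+\alpha b'\le\max(ub^2)$, the derivative $b'$ is bounded too.

Finally, suppose that nonconstant solutions $\xi_j$, with periods $\tau_j\to\tau$, converge to an equilibrium. The functions $\xi_j'/\max|\xi_j'|$ solve the variational equations and have mean zero. A subsequence converges to a nonzero $\tau$-periodic solution of $\zeta'=\mathcal J\zeta$ with mean zero. So $2\pi in/\tau$ is an eigenvalue for some $n\ge1$, and \eqref{eq:hopf} identifies the limit.
\end{proof}

\subsection{Global Continuation}
\label{sec:global}

We use the following case of the global Hopf theorem of Alexander and Yorke (1978). Consider a smooth family of vector fields on an open subset of Euclidean space, with the parameter in an open interval. Suppose that at $(A_0,\xi_0)$ the Jacobian is invertible and its only imaginary eigenvalues are a simple pair $\pm2\pi i/\tau_0$ that crosses the axis transversally. Then $\mathcal N\cup\{(A_0,\tau_0,\xi_0)\}$ has a connected subset containing $(A_0,\tau_0,\xi_0)$ with one of two properties. Either it lies in no compact subset of (parameters)$\,\times\,[0,\infty)\,\times\,$(phase space), or its closure contains a different triple whose solution is constant.

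\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:exact}]
First let $\eps\ne r$, and let $\mathcal C$ be the component of $\mathcal N$ that contains the local Hopf family. Near $(A_0,\tau_0,\xi_0)$, the set $\mathcal N$ consists of this one connected family, so the alternative above applies to $\mathcal C$.

Suppose $\tau$ is bounded on $\mathcal C$. By Lemma~\ref{lem:compact}, the closure of $\mathcal C$ then contains $(A_0,n\tau_0,\xi_0)$ for some $n\ge2$. By local uniqueness, $\mathcal C$ contains a Hopf orbit traversed $n$ times. The map $\tau\mapsto n\tau$ sends $\mathcal C$ to a connected subset of $\mathcal N$ that meets $\mathcal C$, and so sends $\mathcal C$ into itself. This contradicts the boundedness of $\tau$. Therefore $\tau$ takes every value in $(\tau_0,\infty)$ on $\mathcal C$, including $2\pi$.

Now let $\eps=r<\eps_0$. Choose $s_j\uparrow s$, so that $r_j>r$ and \eqref{eq:crit} still holds. The first case gives waves $\xi_j$. The bounds in Lemma~\ref{lem:compact} are uniform in $j$, so a subsequence converges to a $2\pi$-periodic solution. We must show that it is not constant.

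If it were, the last step of Lemma~\ref{lem:compact} would show that $\ell_0=n$ is an integer. We claim that $\xi_j$ then has period $2\pi/n$ for large $j$. Otherwise the normalized differences $\xi_j(z+2\pi/n)-\xi_j(z)$ would converge, along a subsequence, to a nonzero periodic solution of $\zeta'=\mathcal J\zeta$ whose $n$ translates by multiples of $2\pi/n$ sum to zero. That is impossible, since every periodic solution of this linear system has period $2\pi/n$. The necessity part of the theorem now gives $\omega^2n^2+\delta^2n^4+r_j<1$. This contradicts \eqref{eq:hopf}, because $r_j>r$.
\end{proof}

\subsection{One Band per Period}
\label{sec:least}

If $4\delta\ge1+\eps/4$, then Theorem~\ref{thm:explicit}(b) shows that $2\pi/k$ is the least period of the wave. For slow migration, the least period can be prescribed throughout the admissible region.

\begin{theorem}\label{thm:one}
Fix $\delta>0$ and $r>0$ with $\delta^2+r<1$. For all sufficiently small $\omega>0$, the wave in Theorem~\ref{thm:exact} can be chosen with exactly one biomass maximum per period.
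\end{theorem}

\begin{proof}
Here $s=2\omega/r$ is small and $\eps\ne r$. By the proof of Lemma~\ref{lem:compact}, $b$ and $h$ are bounded, uniformly in small $\omega$, on solutions in $\mathcal N$ with $\tau\le2\pi$. We first show that the critical points of $b$ on these solutions are nondegenerate.

Suppose $b'(0)=b''(0)=0$, and put $\|f\|=\sup_{z\le0}e^{z/(2s)}|f(z)|$. Integrating from $0$ gives $\|b'\|\le2s\|b''\|\le4s^2\|b'''\|$. Differentiating \eqref{eq:u} and \eqref{eq:b} gives
\[
su''+(1+b^2)u'=-2hb',\qquad \delta b'''=\omega b''+(1-2h)b'-b^2u' .
\]
Variation of constants in the first equation gives $\|u'\|\le4(\max h)\|b'\|$. The second then gives $\delta\|b'''\|\le Ks^2\|b'''\|$, with $K$ independent of $\omega$. For small $s$ this forces $b$ to be constant, a contradiction.

The number of maxima per period is therefore locally constant on the part of $\mathcal C$ with $\tau\le2\pi$. The subset on which it equals one is closed in $\mathcal C$, and it contains the small Hopf orbits. If it had no point with $\tau=2\pi$, it would also be open, and so would be all of $\mathcal C$. But $\tau$ is unbounded on $\mathcal C$.
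\end{proof}

\section{Application: Constraining the Transport Parameters}
\label{sec:parameters}

In dimensional terms, criterion \eqref{eq:crit} says that an observed pair $(c,k)$ is compatible with the region
\[
D<\frac{\sqrt{M^2-c^2k^2}}{k^2},\qquad V>\frac{2LMc}{M^2-c^2k^2-D^2k^4}-c .
\]
Without any assumption on $\eps$, the first bound in Theorem~\ref{thm:explicit}(b) reads
\[
D<\frac{M+\sqrt{M^2+c^2k^2}}{2k^2}.
\]
The two limits on $D$ differ by a relative amount of about $3\omega^2/4$. This is small in practice, because a band takes many plant lifetimes to advance by one wavelength. Table~\ref{tab:numbers} evaluates the formulas at the rates $L$ and $M$ used by Klausmeier (1999) and Gandhi et al.\ (2019).

\begin{table}[h]
\begin{center}
\begin{small}
\begin{tabular}{|l|c|c|}
\hline
&Trees ($M=0.18$ yr$^{-1}$)&Grasses ($M=1.8$ yr$^{-1}$)\\
\hline
$\omega^2$&$1.1\times10^{-2}$&$1.1\times10^{-4}$\\
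\hline
A wave exists for some $V$ and $P$&$D\le45.3$&$D\le455.9$\\
\hline
No wave exists for any $V$ and $P$&$D\ge45.8$&$D\ge456.0$\\
\hline
Lower bound on $V$, Theorem~\ref{thm:explicit}(c)&$V>13.0$ if $D\ge1$&$V>1.03$ if $D\ge0.1$\\
\hline
\end{tabular}
\end{small}
\end{center}
\caption{Constraints at arbitrary amplitude for a wavelength of 100 m, a speed of 0.3 m/yr and $L=4$ yr$^{-1}$. Units are m$^2$/yr for $D$ and m/yr for $V$.}
\label{tab:numbers}
\end{table}

These constraints are one-sided. Speed and period alone give no lower bound on $D$ and no upper bound on $V$. The two-sided ranges of Gandhi et al.\ (2019), such as $D\sim1$--$15$ m$^2$/yr for grasses, also use a precipitation window and the assumption that the pattern is at onset. Prescribing $P$ selects a subset of our region, which we have not determined.

\section{Outlook}
\label{sec:outlook}

We have proved that \eqref{eq:crit} is necessary only for small $\eps$, and we conjecture that it is necessary for every $\eps$. The opposite extreme, $D=0$, supports this. There $y=1/b$ satisfies $u=y-\omega y'$. Let $\psi$ be the periodic solution of $\psi+\omega\psi'=y$. Equations \eqref{eq:u} and \eqref{eq:b} then give $b=A-\psi-(s-\omega)\psi'+s\omega\psi''$. The identity $\av{by'}=0$ becomes $\omega^2\av{\psi''^2}=(1-r)\av{\psi'^2}$, and Wirtinger's inequality gives $\omega^2+r\le1$. Intermediate values of $\eps$ appear to need a new idea, since the exponent $a=2+2\eps$ leaves the range of Lemma~\ref{lem:key} at $\eps=1/2$.

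The positivity of $\nu$ relies on the water equation being first order in one space variable. The argument therefore does not extend directly to water diffusion or to ridge-and-valley terrain, where Gandhi et al.\ (2019) predict that bands still migrate uphill. A counterpart of \eqref{eq:crit} in those settings would let remotely sensed speeds and spacings test the models with no assumption about how the bands formed.

\begin{small}
\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alexander, J.~C., and Yorke, J.~A. (1978). Global bifurcations of periodic orbits. \emph{Amer. J. Math.} 100, 263--292.
\item Bastiaansen, R., Carter, P., and Doelman, A. (2019). Stable planar vegetation stripe patterns on sloped terrain in dryland ecosystems. \emph{Nonlinearity} 32; arXiv:1811.10226.
\item Bastiaansen, R., et al.\ (2018). Multistability of model and real dryland ecosystems through spatial self-organization. \emph{Proc. Natl. Acad. Sci. USA} 115, 11256--11261.
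\item Beer, L., Kuehn, C., and Piazzola, C. (2026). The role of bifurcations in parameter estimation: a UQ analysis of the non-spatial Klausmeier model. arXiv:2609.18231.
\item Carter, P., and Doelman, A. (2018). Traveling stripes in the Klausmeier model of vegetation pattern formation. \emph{SIAM J. Appl. Math.} 78, 3213--3237.
\item Carter, P., Doelman, A., Iuorio, A., and Veerman, F. (2023). Travelling pulses on three spatial scales in a Klausmeier-type vegetation-autotoxicity model. arXiv:2312.12277.
\item Deblauwe, V., Couteron, P., Bogaert, J., and Barbier, N. (2012). Determinants and dynamics of banded vegetation pattern migration in arid climates. \emph{Ecol. Monogr.} 82, 3--21.
\item Gandhi, P., Iams, S., Bonetti, S., and Silber, M. (2019). Vegetation pattern formation in drylands. In \emph{Dryland Ecohydrology}, Springer; arXiv:1905.05115.
\item Grif\`o, G., Iuorio, A., and Veerman, F. (2024). Far-from-equilibrium travelling pulses in sloped semi-arid environments driven by autotoxicity effects. arXiv:2405.15602.
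\item Klausmeier, C.~A. (1999). Regular and irregular patterns in semiarid vegetation. \emph{Science} 284, 1826--1828.
\item Roberts, T.~V., Gandhi, P., and Silber, M. (2026). Curvature and confinement: robustness of dryland vegetation patterns on sloped, undulating terrain. arXiv:2610.41908.
\item Samuelson, R., Singer, Z., Weinburd, J., and Scheel, A. (2019). Advection and autocatalysis as organizing principles for banded vegetation patterns. \emph{J. Nonlinear Sci.} 29; arXiv:1802.04622.
\item Sewalt, L., and Doelman, A. (2017). Spatially periodic multipulse patterns in a generalized Klausmeier--Gray--Scott model. \emph{SIAM J. Appl. Dyn. Syst.} 16, 1113--1163.
\item Sherratt, J.~A. (2005). An analysis of vegetation stripe formation in semi-arid landscapes. \emph{J. Math. Biol.} 51, 183--197.
\item Sherratt, J.~A. (2010, 2011, 2013). Pattern solutions of the Klausmeier model for banded vegetation in semi-arid environments. Part I: \emph{Nonlinearity} 23, 2657--2675. Part II: \emph{Proc. R. Soc. A} 467, 3272--3294. Part IV: \emph{SIAM J. Appl. Math.} 73, 330--350.
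\item Sherratt, J.~A., and Lord, G.~J. (2007). Nonlinear dynamics and pattern bifurcations in a model for vegetation stripes in semi-arid environments. \emph{Theor. Popul. Biol.} 71, 1--11.
\item van der Stelt, S., Doelman, A., Hek, G., and Rademacher, J.~D.~M. (2013). Rise and fall of periodic patterns for a generalized Klausmeier--Gray--Scott model. \emph{J. Nonlinear Sci.} 23, 39--95.
\end{list}
\end{small}

\end{document}
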